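\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{{\rm e}}

\title[Heavy-tailed GW trees]{Martin boundary and local limits of heavy-tailed Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

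\begin{document}

\begin{abstract}
We determine all the non-negative space-time harmonic functions of a super-critical Galton-Watson process whose offspring distribution $p$ has finite mean and a fat tail. The only regularity required is a mild one, which holds if $p$ is eventually non-increasing and $p(k)^{1/k}\to 1$. Under the $L\log L$ condition, the extremal functions are the classical ones, obtained by conditioning on extinction or on the martingale limit. When this condition fails there is exactly one more, given by the Kesten-Stigum martingale. Without regularity other extremal functions can exist, even if all the moments are finite. For power-law, log-normal and Weibull tails, we also find the local limit of the tree conditioned on a very large $n$-th generation. In the super-critical case it has one vertex of infinite degree at a geometric height, which degenerates to $0$ or to $+\infty$ at the two ends of the range of tails. In the sub-critical case it is the Kesten tree, whatever the prescribed positive sizes. For these distributions, this answers two open questions of Abraham and Delmas.
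\end{abstract}

\maketitle

\section{Introduction}

The space-time Martin boundary of a Galton-Watson (GW) process $Z$ describes the non-negative martingales of the form $H(n,Z_n)$. In the super-critical case, Athreya and Ney \cite{an70} obtained a one-parameter family of such martingales from the local limit theorem, and asked what else the boundary contains. This amounts to understanding the GW tree conditioned on $\{Z_n=a_n\}$ when $a_n$ is much larger than the typical value of $Z_n$.

Abraham, Bouaziz and Delmas \cite{abd} solved this problem for geometric offspring distributions. Abraham and Delmas \cite{ad} solved it for bounded ones, and treated every super-critical distribution with finite mean when $a_n$ is at most of the typical order. They left two cases open without a conjecture: super-critical distributions with a fat tail, and sub-critical distributions whose generating function has no fixed point other than $1$. These two cases are the subject of the present work. Our main result, Theorem \ref{theo:martin}, gives the Martin boundary for fat tails with no moment assumption beyond a finite mean, and shows that it changes exactly when the $L\log L$ condition fails.

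\subsection{The main results}

Let $\xi$ be a random variable with distribution $p=(p(k),k\in\N)$, mean $\mu\in(0,+\infty)$ and generating function $f$. Let $\tau$ be the associated GW tree, $Z_n$ the size of its $n$-th generation, and $\tau_n$ the tree conditioned on $\{Z_n=a_n\}$. We always assume that this event has positive probability. If $\mu>1$, then $(c_n)$ denotes the Seneta-Heyde norming, $W=\lim Z_n/c_n$, and $\tau^\theta$ is the version of $\tau$ conditioned on $\{W=\theta\}$ constructed in \cite{ad}. The $L\log L$ condition is $\E[\xi\log^+\xi]<+\infty$.

Our general fat tail condition is:
\begin{equation}\tag{F}
\lim_{k\to\infty}p(k)^{1/k}=1
\quad\text{and}\quad
\limsup_{k\to\infty}\ \max_{k\le j\le 2k}\frac{p(j)}{p(k)}<+\infty .
\end{equation}
For local limits we use the following conditions, each of which implies (F).
\begin{itemize}
\item $({\rm P}_\alpha)$, for $\alpha\in[1,+\infty)$: the sequence $p$ is regularly varying with index $-1-\alpha$.
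\item $({\rm P}_\infty)$: $p(k)\sim \re^{-\phi(k)}$, where $\phi$ is of class $C^1$, $t\phi'(t)\to+\infty$, and $t^\delta\phi'(t)$ is eventually non-increasing for some $\delta\in(0,1)$.
\end{itemize}
Condition $({\rm P}_\infty)$ covers $p(k)\sim Ck^b\exp(-c\log^2k)$, and $p(k)\sim Ck^b\exp(-ck^\beta)$ for every $\beta\in(0,1)$. In the sub-critical case we also allow exponential tails:
\begin{itemize}
\item (S): there is $R>1$ such that $f(R)<R$ and the distribution $\tilde p(k)=R^kp(k)/f(R)$ is locally sub-exponential, that is $\tilde p(k+1)\sim\tilde p(k)$ and $\tilde p^{*2}(k)\sim2\tilde p(k)$.
\end{itemize}

\begin{defi}\label{defi:tau}
Given $D\in\N\cup\{+\infty\}$, consider the following tree with special and normal vertices, which reproduce independently. The root is special.
\begin{itemize}
\item A normal vertex has offspring distribution $p$, and its children are normal.
\item A special vertex at height less than $D$ has $k$ children with probability $kp(k)/\mu$. One of them, chosen uniformly, is special and the others are normal.
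\item The special vertex at height $D$ has infinitely many children, all normal.
\end{itemize}
We then forget the types. For $D=+\infty$ this gives the size-biased tree $\hat\tau$. If $\mu>1$ and $({\rm P}_\alpha)$ holds, we denote by $\tau^\infty$ the tree obtained when $D$ is random with
\[
\P(D\ge h)=\mu^{(1-\alpha)h},\qquad h\ge1 .
\]
\end{defi}

Thus $\tau^\infty=\hat\tau$ if $\alpha=1$, and the root of $\tau^\infty$ has infinite degree if $\alpha=\infty$. For $\mu<1$, the tree $\hat\tau$ is the Kesten tree \cite{k}. For $\mu>1$, it is the tree used by Lyons, Pemantle and Peres \cite{lpp}, and $\tau^\infty$ is a super-critical analogue of the condensation tree of Jonsson and Stef\'ansson \cite{js}.

\begin{theo}\label{theo:loc}
Let $p$ be an offspring distribution with finite mean $\mu$.
\begin{itemize}
\item \textbf{Super-critical case, high regime.} Assume $\mu>1$, $({\rm P}_\alpha)$ for some $\alpha\in[1,\infty]$, and $a_n/c_n\to+\infty$. Then, for the local convergence:
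\[
\tau_n\;\xrightarrow[n\to\infty]{\textbf{(d)}}\;\tau^\infty
\qquad\text{and}\qquad
\tau^\theta\;\xrightarrow[\theta\to\infty]{\textbf{(d)}}\;\tau^\infty .
\]
\item \textbf{Sub-critical case.} Assume $\mu<1$, and either {\rm (S)} or $({\rm P}_\alpha)$ for some $\alpha\in[1,\infty]$. Then, for every positive sequence $(a_n)$:
\[
\tau_n\;\xrightarrow[n\to\infty]{\textbf{(d)}}\;\hat\tau .
\]
\end{itemize}
\end{theo}

In the sub-critical case, the three regimes found in \cite{abd,ad} when $f$ has a second fixed point therefore collapse into one.

\subsection{Strong ratio theorem}

For $h\le n$ and $k\in\N$, the Martin kernel is:
\[
H_n(h,k)=\frac{\P_k(Z_{n-h}=a_n)}{\P(Z_n=a_n)},
\]
where $\P_k$ refers to a forest of $k$ independent GW trees.

\begin{theo}\label{theo:srt}
Under the assumptions of Theorem \ref{theo:loc}, we have for all $h,k\ge1$:
\[
\lim_{n\to\infty}H_n(h,k)=
\begin{cases}
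k\mu^{-\alpha h}&\text{in the super-critical case,}\\
k\mu^{-h}&\text{in the sub-critical case.}
\end{cases}
\]
\end{theo}

The closest earlier work is by Wachtel, Denisov and Korshunov \cite{wdk}, following Bingham and Doney \cite{bd}. Under the $L\log L$ condition, they give equivalents of $\P(Z_n>x\mu^n)$ for regularly varying tails and for Weibull tails with exponent less than $1/2$. They show that this event is caused by one very productive individual, and the geometric distribution of Definition \ref{defi:tau} appears in \cite{wdk} as the limit law of its generation. Here we need local probabilities. We never compute an equivalent for them, but only compare them with each other. This is why all the Weibull exponents are covered and the $L\log L$ condition is not needed.

\subsection{Link with the Martin boundary}

Let $\cs=\{(h,k);\,\P(Z_h=k)>0\}$. A function $H:\cs\to\R_+$ is harmonic if:
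\begin{equation}\label{eq:harm}
H(h,k)=\sum_{d\in\N}p^{*k}(d)\,H(h+1,d).
\end{equation}
It is extremal if every harmonic function below $H$ is proportional to $H$. The (minimal) Martin boundary $\cm$ is the set of extremal functions with $H(0,1)=1$. The Kesten-Stigum martingale corresponds to the harmonic function
\[
\hat H(h,k)=k\mu^{-h}.
\]

Assume $\mu>1$. Let $\fc$ be the extinction probability, $\fa$ the minimum of the support of $p$, $w_k$ the density on $(0,+\infty)$ of $W$ under $\P_k$, and $w=w_1$. The classical harmonic functions are $H^{0,0}(h,k)=\fc^{k-1}$, which is defined only if $\fa=0$, and:
\[
H^0(h,k)=\begin{cases}
k\fc^{k-1}f'(\fc)^{-h}&\text{if }\fa=0,\\
\ind_{\{k=\fa^h\}}/\P(Z_h=\fa^h)&\text{if }\fa\ge1,
\end{cases}
\qquad
H^\theta(h,k)=\mu^h\,\frac{w_k(\mu^h\theta)}{w(\theta)},\quad\theta>0 .
\]
We denote by $\cm_0$ the set of these functions.

\begin{theo}\label{theo:martin}
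Let $p$ be an offspring distribution with finite mean $\mu$.
\begin{itemize}
\item \textbf{Super-critical case.} If $\mu>1$ and {\rm (F)} holds, then:
\[
\cm=\begin{cases}
\cm_0&\text{if }\E[\xi\log^+\xi]<+\infty,\\
\cm_0\cup\{\hat H\}&\text{if }\E[\xi\log^+\xi]=+\infty .
\end{cases}
\]
\item \textbf{Sub-critical case.} Assume $\mu<1$. If some moment of $p$ is infinite, or if $({\rm P}_\infty)$ or {\rm (S)} holds, then $\cm=\{1,\hat H\}$.
\end{itemize}
\end{theo}

The second half of (F) can be neither dropped nor replaced by the finiteness of moments.

\begin{theo}\label{theo:irr}
There is a super-critical offspring distribution $p$, with $p(k)^{1/k}\to1$ and all moments finite, such that $\cm$ is not contained in $\cm_0\cup\{\hat H\}$.
\end{theo}

Lootgieter \cite{l} proved that the functions $H^\theta$ are extremal under the $L\log L$ condition, and Overbeck \cite{o} computed the boundary of some continuous time branching processes. To our knowledge, $\cm$ was not known for any super-critical distribution without exponential moments. The critical case and super-critical light tails are not considered here.

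The proof of Theorem \ref{theo:martin} does not use Theorem \ref{theo:srt}, and we do not claim that $H_n$ converges under (F) alone. We show instead that, in the high regime, $H_n(h,k)/k$ is asymptotically non-decreasing in $k$ up to a constant factor. A non-classical extremal function then dominates a multiple of its time shift. As in the argument of Doob, Snell and Williamson \cite{dsw} for random walks, it is proportional to this shift, and it remains to show that the eigenvalue is $\mu$.

\subsection{Organization of the paper}
Section \ref{sec:not} collects notations and known results. The monotonicity property is established in Section \ref{sec:mono} and applied to the Martin boundary in Section \ref{sec:ext}. Section \ref{sec:super} deals with local limits in the super-critical case, and Section \ref{sec:sub} with all the sub-critical statements. Theorem \ref{theo:irr} is proved in Section \ref{sec:irr}. The proofs of four technical lemmas are postponed to Section \ref{sec:anc}.

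\section{Notations}\label{sec:not}

The letters $c$ and $C$ denote positive finite constants which may change from line to line. They may depend on $p$ and on parameters that have been fixed.

\subsection{Galton-Watson trees}
Trees are ordered and rooted, and their vertices are finite words of positive integers, as in \cite{ad}. We write $|u|$ for the generation of $u$, $k_u$ for its number of children, $z_h(\bt)$ for the size of generation $h$ of $\bt$, and $r_h(\bt)$ for $\bt$ restricted to the generations up to $h$. We set $\cf_h=\sigma(r_h(\tau))$. Let $\cu_{h,K}$ be the finite set of words of length at most $h$ with letters at most $K$. Random trees converge locally in distribution if and only if their intersections with $\cu_{h,K}$ converge in distribution for all $h$ and $K$.

We write $q_n(a)=\P(Z_n=a)$, so that $\P_k(Z_n=a)=q_n^{*k}(a)$, and $f_n$ for the $n$-th iterate of $f$. We denote by $S_k$ a sum of $k$ independent copies of $\xi$. The kernel $H_n$ satisfies \eqref{eq:harm} for $h<n$ and all $k$, and:
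\begin{equation}\label{eq:ph}
\P(r_h(\tau_n)=\bt)=H_n(h,z_h(\bt))\,\P(r_h(\tau)=\bt).
\end{equation}
In particular $\E[H_n(h,Z_h)]=1$, and $H_n(h,k)$ is bounded in $n$ for $(h,k)\in\cs$.

\subsection{Harmonic functions}
A harmonic function $H$ defines a measure $\Q^H$ on locally finite trees, with density $H(h,Z_h)$ with respect to $\P$ on $\cf_h$. The distribution of $\hat\tau$ is $\Q^{\hat H}$. We use two standard facts, see \cite[Chapter 10]{ksk}.
\begin{itemize}
\item[(M1)] Every harmonic function is a mixture of elements of $\cm$.
\item[(M2)] If $H\in\cm$, then for $\Q^H$-almost every realization $(a_n)$ of $(Z_n)$, we have $H_n\to H$ on $\cs$.
\end{itemize}

\subsection{Super-critical GW processes}\label{sec:known}
In this subsection and in Sections \ref{sec:mono} and \ref{sec:ext}, we assume that $\mu>1$ and that $p(k)>0$ for all $k\ge k_0$, where $k_0\ge 1$. By letting a single vertex of generation $n-1$ have many children, we get:
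\begin{equation}\label{eq:supp}
q_n(a)>0\quad\text{for } n\ge1\text{ and }a\ge\fa^n+k_0 .
\end{equation}

The following facts are recalled in \cite[Section 4]{ad}. The norming is chosen so that $\re^{-Z_n/c_n}$ is a martingale. The ratio $c_{n+1}/c_n$ is larger than $1$ and increases to $\mu$, so that $\fa^n/c_n\to0$. We have $Z_n/c_n\to W$ a.s.\ and $\P(W=0)=\fc$. By the Kesten-Stigum theorem, under the $L\log L$ condition $c_n/\mu^n$ has a positive limit and $(Z_n/c_n)$ is uniformly integrable, and otherwise $Z_n/\mu^n\to0$ a.s. The density $w$ is positive and continuous, and the local limit theorem of Dubuc and Seneta \cite{ds} reads:
\begin{equation}\label{eq:llt}
c_nq_n(a)-w(a/c_n)\to0\quad\text{uniformly for $a/c_n$ in compact subsets of }(0,+\infty).
\end{equation}

We also use the strong ratio theorem of \cite[Section 1.2]{ad}. On $\cs$, the kernel $H_n$ converges to $H^{0,0}$ if $a_n=0$ for large $n$, and to $H^\theta$ if $a_n>0$ and $a_n/c_n\to\theta\in[0,+\infty)$. These limits are harmonic, and $\Q^{H^\theta}$ is the distribution of $\tau^\theta$. The same convergences hold along subsequences, as these can be completed into full sequences by \eqref{eq:supp}.

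\section{A monotonicity property of super-critical GW processes}\label{sec:mono}

We write $x=a/c_n$. Limits as $x\to\infty$ are always uniform in $n\ge1$.

\begin{prop}\label{prop:mono}
Assume {\rm (F)}. There is $c_*>0$ such that for all $j\ge k\ge1$:
\[
\liminf_{x\to\infty}\ \frac{q_n^{*j}(a)/j}{q_n^{*k}(a)/k}\ge c_* .
\]
If $p$ is regularly varying, then one can take $c_*=1$.
\end{prop}

The idea is that, for large $x$, almost all of $Z_n$ is accounted for by vertices of large degree. Such a vertex can give up a few children to make room for $j-k$ additional trees. We need three lemmas, which are proved in Section \ref{sec:anc}.

\subsection{Local estimates}

\begin{lem}\label{lem:low}
There is $C_0$ such that for every $\ep>0$, there is $c>0$ for which, for $x$ large enough:
\[
c_nq_n(a)\ge c\,\re^{-\ep x}\min_{k_0\le i\le C_0x}p(i).
\]
Under the $L\log L$ condition, this also holds with $\ep=0$.
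\end{lem}

Since $q_n^{*k}(a)\ge\P_{k-1}(Z_n\le a/2)\min_{a/2\le b\le a}q_n(b)$, we get under (F), for every $k\ge1$:
\begin{equation}\label{eq:low}
c_nq_n^{*k}(a)\ge\re^{-o(x)}\quad\text{as }x\to\infty .
\end{equation}

The second lemma turns a tail bound into a local one. An additive functional of order $n$ is a sum $F=\sum_{|u|\le n}\chi_{|u|}(k_u)$ over the vertices of the forest, where $\chi_0,\dots,\chi_n$ are real functions and $\chi_n$ is constant. We write $F^v$ for the sum restricted to $v$ and its descendants. Given that $v$ is a vertex of the forest, the distribution of $F^v$ depends only on $|v|$, and this is the distribution meant below.

\begin{lem}\label{lem:local}
There are $\eta,\kappa>0$, depending only on $p$, with the following property. For $k\ge1$ and $x_0>0$, there is $C$ such that
\[
c_n\,\P_k(F>y+2,\ Z_n=a)\le Cx\,\P_k(F>y)^\kappa
\]
for all $n\ge1$, $x\ge x_0$, $y\in\R$, and all additive functionals $F$ of order $n$ such that $\P(|F^v|>1)\le\eta$ for $1\le|v|\le n$.
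\end{lem}

\subsection{Vertices of large degree}
We use a norming by truncated means, a classical device, see \cite{ah}. Set $\rho=(1+\mu)/2$ and let $A$ be so large that $\E[\xi;\xi\le A]\ge\rho$. Define:
\[
t_0=A,\qquad t_{m+1}=t_m\,\E[\xi;\,\xi\le t_m],
\]
so that $\rho\le t_{m+1}/t_m\le\mu$. A vertex $u$ is \emph{large} if $k_u>t_{|u|}$, and \emph{medium} if $t_{|u|}/2<k_u\le t_{|u|}$. Let $T$ be the first generation which contains a large vertex, and set:
\[
X_n=\frac{Z_n}{t_n},\qquad
G_n=\sum_{|u|<n,\ u\text{ large}}\frac{k_u}{t_{|u|+1}},\qquad
G'_n=\sum_{|u|<n,\ u\text{ medium}}\frac{k_u}{t_{|u|+1}}\cdot
\]
By induction, $\E_k[Z_m;T\ge m]\le kt_m/A$. The probability that some vertex is large or medium is thus at most $(k/A)\sum_mt_m\P(\xi>t_m/2)\le Ck/A$. With Markov's inequality, we get for $s\in(0,1]$:
\begin{equation}\label{eq:small}
\P_k(G_n+G'_n>0\text{ or }X_n>s)\le\frac{C_1k}{sA},
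\end{equation}
where $C_1$ depends only on $p$. For $\ep\in(0,1/2]$, consider the additive functionals:
\[
F_n^\pm=\pm(X_n-G_n)+G'_n-\ep X_n .
\]

\begin{lem}\label{lem:exp}
Let $\ep\in(0,1/2]$ and $\lambda\ge1$. If $A$ is large enough, then for all $n,k\in\N$:
\[
\E_k\bigl[\re^{\lambda F_n^\pm}\bigr]\le\re^{\pm\lambda k/A}.
\]
\end{lem}

We draw three consequences, for a fixed large $A$. First, as $F_n^-\ge-2X_n$, we have $\E[\re^{-2Z_n/t_n}]\le\re^{-1/A}<1$. Since $Z_n/c_n$ converges, this gives:
\begin{equation}\label{eq:tc}
\sup_n\,t_n/c_n<+\infty .
\end{equation}
Second, \eqref{eq:small} applies to a subtree rooted in generation $m$, with $t_m\ge A$ in place of $A$. So $F_n^\pm$ satisfies the hypothesis of Lemma \ref{lem:local}, and for $x\ge1$ and $y\in\R$:
\begin{equation}\label{eq:F}
c_n\,\P_k(F_n^\pm>y,\ Z_n=a)\le Cx\,\re^{-\kappa y}.
\end{equation}
Third, $F_n^+\ge X_n/2$ on $\{T\ge n\}$. Under (F), we deduce from \eqref{eq:low}, \eqref{eq:tc} and \eqref{eq:F} that for all $n\ge1$ and $a\in\N$:
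\begin{equation}\label{eq:T}
\P_k(T\ge n,\ Z_n=a)\le C\re^{-cx}\,q_n^{*k}(a),
\end{equation}
the inequality being trivial for bounded $x$.

\subsection{Proof of Proposition \ref{prop:mono}}
Let $\ep\in(0,1/4)$. By (F), the quantity
\[
K_\ep=\limsup_{d\to\infty}\ \max_{(1-\ep)d\le d'\le d}\ p(d)/p(d')
\]
is finite. It tends to $1$ as $\ep\to0$ if $p$ is regularly varying. Fix $A$ large, depending on $\ep$, $j$ and $k$, and set $\bar x=a/t_n$. By \eqref{eq:low}, \eqref{eq:tc} and \eqref{eq:F}, we have for $i\in\{j,k\}$:
\[
\E_i\bigl[(F_n^\pm-\ep\bar x)_+;\,Z_n=a\bigr]\le Cx\,\re^{-\kappa\ep\bar x}/c_n=o\bigl(q_n^{*i}(a)\bigr).
\]
By the definition of $F_n^\pm$, it follows that for $x$ large:
\begin{equation}\label{eq:G}
\begin{aligned}
\E_k[G_n;\,Z_n=a]&\ge(1-3\ep)\,\bar x\,q_n^{*k}(a),\\
\E_j[G_n+G'_n;\,Z_n=a]&\le(1+3\ep)\,\bar x\,q_n^{*j}(a).
\end{aligned}
\end{equation}

We now compare the two left-hand sides. For a function $\psi\ge0$, we have the identity of power series:
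\begin{equation}\label{eq:spine}
\E_i\Bigl[z^{Z_{m+1}}\sum_{|u|=m}\psi(k_u)\Bigr]
=i\,f_{m+1}(z)^{i-1}f_m'(f(z))\sum_d\psi(d)p(d)z^d .
\end{equation}
For $d>t_m$, the coefficient of $z^d$ in $f_{m+1}(z)^{j-k}\sum_{d'>t_m/2}d'p(d')z^{d'}$ is at least:
\[
\P_{j-k}(Z_{m+1}\le\ep t_m)\min_{(1-\ep)d\le d'\le d}d'p(d')\ \ge\ \frac{(1-\ep)^3}{K_\ep}\,d\,p(d).
\]
This holds for all $m$ if $A$ is large enough, by \eqref{eq:small}. Apply \eqref{eq:spine} with $i=j$ and $\psi(d)=d\ind_{\{d>t_m/2\}}/t_{m+1}$, then with $i=k$ and $\psi(d)=d\ind_{\{d>t_m\}}/t_{m+1}$, and compare the coefficients. Using the Markov property at time $m+1$ and summing over $m<n$, we obtain:
\[
\frac1j\,\E_j[G_n+G'_n;\,Z_n=a]\ge\frac{(1-\ep)^3}{K_\ep}\,\frac1k\,\E_k[G_n;\,Z_n=a].
\]
By \eqref{eq:G}, the lower limit in the proposition is at least $(1-\ep)^3(1-3\ep)/((1+3\ep)K_\ep)$, which does not depend on $j$ and $k$. \qed

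\section{Extremal GW trees}\label{sec:ext}

We prove the super-critical part of Theorem \ref{theo:martin}.

\subsection{The classical functions}
Condition (F) is not used in this subsection. The next remark follows from (M2) and the strong ratio theorem of \cite{ad}.

\begin{rem}\label{rem:id}
Let $H\in\cm$. If $\Q^H$ charges the extinction event, then $H=H^{0,0}$. If $\Q^H$ charges the event that $Z$ survives and $Z_n/c_n$ has a limit point in a given closed interval $I\subset[0,+\infty)$, then $H=H^\theta$ for some $\theta\in I$. In particular, if $H\notin\cm_0$, then $Z_n/c_n\to+\infty$, $\Q^H$-a.s.
\end{rem}

\begin{lem}\label{lem:class}
For every $\theta\in[0,+\infty)$, we have $Z_m/c_m\to\theta$ in probability under $\Q^{H^\theta}$. Furthermore $\cm_0\subset\cm$.
\end{lem}

\begin{proof}
Under $\Q^{H^0}$ the process survives. It equals $\fa^m$ if $\fa\ge1$, and has bounded mean if $\fa=0$, as $f'(\fc)<1$ and $f''(\fc)<+\infty$. This settles the case $\theta=0$.

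Let $\theta,s>0$ and $a_n/c_n\to\theta$. For $n>m$, consider $F=\pm(Z_n/c_n-Z_m/c_m)/s$. If $|v|=i$, then $s|F^v|$ is distributed as $|Z_{n-i}/c_n-Z_{m-i}/c_m|$, without the second term if $i>m$. For large $i$, both terms are small in probability uniformly in $m$ and $n$, since $(Z_l/c_l)$ is tight and $c_{l-i}/c_l\le(c_0/c_1)^i$. For fixed $i$, their difference tends to $0$ a.s.\ as $m,n\to\infty$. So Lemma \ref{lem:local} applies when $m$ is large. Taking $y=1$ and letting $n\to\infty$, we get from \eqref{eq:ph}, \eqref{eq:llt} and Fatou's lemma:
\[
w(\theta)\,\Q^{H^\theta}\bigl(|Z_m/c_m-\theta|>3s\bigr)\le C\,\P\bigl(|Z_m/c_m-W|\ge s\bigr)^\kappa .
\]
The right-hand side tends to $0$ as $m\to\infty$.

For $\theta\ge0$, the convergence holds a.s.\ along a subsequence. By Remark \ref{rem:id}, almost every extremal component of $H^\theta$ in (M1) is equal to $H^\theta$, so that $H^\theta\in\cm$. The same argument applies to $H^{0,0}$ with the extinction event.
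\end{proof}

\subsection{The other extremal functions}

\begin{lem}\label{lem:limit}
Assume {\rm (F)} and $a_n/c_n\to+\infty$. Every subsequence has a further subsequence along which $H_n(h,k)$ has a finite limit $H(h,k)$ for all $h\ge1$ and $k\in\N$. We have $H(h,0)=0$ and:
\begin{equation}\label{eq:mono}
H(h,j)/j\ge c_*H(h,k)/k\quad\text{for }j\ge k\ge1 .
\end{equation}
If a real function $\Delta$ on $\N^*\times\N$ satisfies \eqref{eq:harm}, vanishes on $\cs$, and $|\Delta|\le CH$, then $\Delta=0$.
\end{lem}

\begin{proof}
For $h\ge 1$, we have $(h,j)\in\cs$ for $j$ large. So the boundedness of $H_n(h,k)$ and \eqref{eq:mono} follow from Proposition \ref{prop:mono}. Fatou's lemma and \eqref{eq:mono} give $1\ge\E[H(m,Z_m)]\ge c_*H(m,k)\P(Z_m\ge k)$. Hence $H(m,k)$ is bounded, uniformly in $m$, for $k<\fa^m+k_0$. Iterating \eqref{eq:harm} and using \eqref{eq:supp}, we get:
\[
|\Delta(h,k)|\le C\,\P_k(0<Z_{m-h}<\fa^m+k_0).
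\]
This tends to $0$ as $m\to\infty$, since $W>0$ a.s.\ on survival.
\end{proof}

\begin{prop}\label{prop:exotic}
Assume {\rm (F)}. If $H\in\cm\setminus\cm_0$, then $H=\hat H$.
\end{prop}

\begin{proof}
\emph{First step: $H$ is an eigenfunction.} By Remark \ref{rem:id} and (M2), $H$ is the limit of $H_n$ on $\cs$ for a sequence with $a_n/c_n\to+\infty$. We extend $H$ to $\N^*\times\N$ by Lemma \ref{lem:limit}. The extension still satisfies \eqref{eq:harm}. Indeed, given $h,k\ge1$, choose $j\ge k$ with $(h,j)\in\cs$. Proposition \ref{prop:mono} with $n=1$ gives $p^{*k}(d)\le Cp^{*j}(d)$ for large $d$. As $H$ is harmonic at $(h,j)$, we get for large $K$:
\[
\limsup_n\sum_{d>K}p^{*k}(d)H_n(h+1,d)\le C\sum_{d>K}p^{*j}(d)H(h+1,d).
\]
This tends to $0$ as $K\to\infty$, so we can pass to the limit in \eqref{eq:harm} at $(h,k)$.

Since $\inf_k\P(S_k\ge k)>0$, \eqref{eq:harm} and \eqref{eq:mono} give $H(h+1,k)\le CH(h,k)$ wherever $H(h,k)$ is defined. The function $H(\cdot+1,\cdot)$ is harmonic, so by extremality it is proportional to $H$ on $\cs$. By the last part of Lemma \ref{lem:limit}, this relation extends to $\N^*\times\N$. The factor is not $0$, as $\E[H(2,Z_2)]=1$. We can thus write:
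\[
H(h,k)=\Lambda^{-h}\,k\,g(k),
\]
with $\Lambda>0$, $g(1)=1$ and the convention $g(0)=0$. We have:
\begin{equation}\label{eq:g}
g(j)\ge c_*g(k)\ \text{ for }j\ge k,\qquad \E_k[Z_rg(Z_r)]=\Lambda^rkg(k)\ \text{ for }r\in\N .
\end{equation}
In particular $g\ge c_*$ on $\N^*$, and so $\Lambda\ge\mu$. If $\Lambda=\mu$, then $H\ge c_*\hat H$, and $H=\hat H$ by extremality. We assume from now on that $\Lambda>\mu$ and look for a contradiction. By \eqref{eq:g}, $g$ is then unbounded, and therefore tends to infinity.

\medskip
\emph{Second step: comparison with the GW process.} Under $\Q^H$, the process $Z$ is a homogeneous Markov chain. Let $\Q_k$ be its distribution started from $k$. If $\mu^r>2$, then $\inf_k\P_k(Z_r\ge2k)>0$, and \eqref{eq:g} gives $g(2k)\le Cg(k)$. Hence there is $b\ge1$ such that $g(j)\le C(1+j/k)^bg(k)$ for all $j,k\ge1$. It follows that for $i,j\in\N$ and $k,L\ge1$:
\[
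g(i+j)\le C\bigl(g(i)+g(j)\bigr)\le C\Bigl(g(i)+L^bg(k)+\frac{jg(j)}{Lk}\Bigr).
\]
Let $r\ge 1$. Under $\P_k$, write $Z_r=Y+Y'$, where $Y$ is the contribution of the first tree. For $B\subset\N$, symmetry gives $\E_k[Z_rg(Z_r);Z_r\in B]=k\,\E_k[Yg(Y+Y');Z_r\in B]$. The variables $Y$ and $Y'$ are independent, with $\E[Yg(Y)]=\Lambda^r$ and $\E[Y'g(Y')]\le\Lambda^rkg(k)/c_*$. We obtain:
\begin{equation}\label{eq:Qk}
\Q_k(Z_r\in B)\le C_r\Bigl(\frac1{g(k)}+L^b\,\E_k\Bigl[\frac{Z_r}k;\,Z_r\in B\Bigr]+\frac1L\Bigr),
\end{equation}
where $C_r$ does not depend on $k$, $L$ and $B$.

\medskip
\emph{Third step: conclusion.} By \eqref{eq:Qk} and the law of large numbers in $L^1$, we have $\Q_k(Z_r>2\mu^rk)\to0$ as $k\to\infty$. Thus, for $k$ large:
\[
\Lambda^rkg(k)\le2\,\E_k[Z_rg(Z_r);\,Z_r\le2\mu^rk]\le\frac2{c_*}\,\mu^rk\,g(\lceil2\mu^r\rceil k).
\]
Choose $r$ with $c_*(\Lambda/\mu)^r\ge4$. Then $g(\lceil2\mu^r\rceil k)\ge2g(k)$ for large $k$, so that $g(k)\ge ck^s$ for some $s\in(0,1]$. By \eqref{eq:g}, $\E[\xi^{1+s}]$ is finite. The von Bahr-Esseen inequality, see \cite{p}, gives $\E|S_k/k-\mu|^{1+s}\le Ck^{-s}$. For $B=\{j;\,|j/k-\mu|>k^{-s/4}\}$, this implies $\E_k[Z_1/k;Z_1\in B]\le Ck^{-s/2}$. Taking $r=1$ and $L=k^{s/(4b)}$ in \eqref{eq:Qk}, we get:
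\[
\Q_k\bigl(|Z_1/k-\mu|>k^{-s/4}\bigr)\le Ck^{-s/(4b)}.
\]
Start the chain from a large $k$. As long as $|Z_{i+1}/Z_i-\mu|\le Z_i^{-s/4}$, it grows at least by the factor $\rho$ at each step. By the last bound, with positive probability this inequality holds for all $i$, and then $Z_n/\mu^n$ is bounded. As the $L\log L$ condition holds and $\Q^H(Z_1=k)>0$, the sequence $Z_n/c_n$ is bounded with positive $\Q^H$-probability. This contradicts Remark \ref{rem:id}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:martin} in the super-critical case}
We have shown that $\cm_0\subset\cm\subset\cm_0\cup\{\hat H\}$. Under the $L\log L$ condition, $\Q^{\hat H}$ has a density proportional to $W$ with respect to $\P$. So $Z_n/c_n$ has a finite non-constant limit under $\Q^{\hat H}$, and $\hat H\notin\cm$ by Remark \ref{rem:id} and Lemma \ref{lem:class}.

Otherwise, the density $Z_n/\mu^n$ tends to $0$, $\P$-a.s., and therefore to $+\infty$, $\Q^{\hat H}$-a.s. Since $c_n\le c_0\mu^n$, we get $Z_n/c_n\to+\infty$, $\Q^{\hat H}$-a.s. By Lemma \ref{lem:class}, $\hat H$ is not a mixture of elements of $\cm_0$. Then (M1) forces $\hat H\in\cm$. \qed

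\section{Convergence of conditioned super-critical GW trees}\label{sec:super}

\subsection{The escaping mass}\label{sec:escape}
This subsection is valid for both $\mu>1$ and $\mu<1$. We set $\mu^\infty=+\infty$ in the first case and $\mu^\infty=0$ in the second. The next lemma is proved in Section \ref{sec:anc}.

\begin{lem}\label{lem:two}
Assume $\mu\ne1$ and $({\rm P}_\alpha)$ with $\alpha\in[1,\infty]$. For $j,r\ge1$, we have as $d\to\infty$:
\begin{itemize}
\item[(i)] $p(d+1)\sim p(d)$ and $p^{*j}(d)\sim jp(d)$;
\item[(ii)] $q_2(d)/p(d)\to\mu+\mu^\alpha$;
\item[(iii)] $q_r^{*j}(d+1)\sim q_r^{*j}(d)$.
\end{itemize}
\end{lem}

Assume $({\rm P}_\alpha)$ and that, along a subsequence, $H_n(h,k)$ has a finite limit $H(h,k)$ for all $h\ge1$ and $k\in\N$. With $H(0,1)=1$, set for $h\in\N$:
\[
e_h=H(h,1)-\sum_dp(d)H(h+1,d)=\lim_{K\to\infty}\lim_n\sum_{d>K}p(d)H_n(h+1,d)\ge0 .
\]
If $\sigma\ge0$ and $\sigma(d)/p(d)\to s<+\infty$, then $\sum_d\sigma(d)H_n(h+1,d)$ converges to $\sum_d\sigma(d)H(h+1,d)+se_h$. Take $\sigma=p^{*k}$. We get that $H_n(0,k)$ also has a finite limit, and that for all $h,k\in\N$:
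\begin{equation}\label{eq:esc}
H(h,k)=\sum_dp^{*k}(d)H(h+1,d)+ke_h .
\end{equation}
Iterating, we see that:
\begin{equation}\label{eq:riesz}
H(h,k)=k\beta_h+\tilde H(h,k),\qquad \beta_h=\sum_{m\ge h}\mu^{m-h}e_m,
\end{equation}
where $\tilde H\ge0$ satisfies \eqref{eq:harm}. In particular $\sum_m\mu^me_m\le1$.

By \eqref{eq:esc}, the quantity $H(h,1)-\sum_dq_2(d)H(h+2,d)$ equals $e_h+\mu e_{h+1}$. Taking $\sigma=q_2$, it also equals $(\mu+\mu^\alpha)e_{h+1}$ if $\mu^\alpha$ is finite, and it exceeds every multiple of $e_{h+1}$ otherwise. Hence:
\begin{equation}\label{eq:geom}
e_h=\mu^\alpha e_{h+1}\ \text{ if }\mu^\alpha<+\infty,\qquad e_{h+1}=0\ \text{ if }\mu^\alpha=+\infty .
\end{equation}

\begin{rem}\label{rem:one}
If $\alpha=1$, then the sequence $(\mu^me_m)$ is constant and summable, so it is zero. If moreover $H(h,k)=kH(h,1)$ for all $h\ge1$ and $k\in\N$, then \eqref{eq:esc} gives $H(h,k)=k\mu^{-h}$.
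\end{rem}

\subsection{Proof of Theorem \ref{theo:srt} in the super-critical case}
Let $H$ be a subsequential limit as in Lemma \ref{lem:limit}. It is enough to identify $H$. We use the notations of Section \ref{sec:mono}.

\medskip\noindent
\emph{Case I: $\alpha=1$.} By Proposition \ref{prop:mono} and Remark \ref{rem:one}, it is enough to prove that $\limsup_{x\to\infty}q_n^{*k}(a)/q_n(a)\le k$. Let $s>0$. By Potter's bounds \cite{bgt}, if $A$ is large, then $p(d)\le(1+s)(d'/d)^3p(d')$ for $d'\ge d>A$.

Consider a forest of $k$ trees, cut at generation $m+1$, with $T=m$ and $Z_{m+1}=l$. At the cost of a factor $k$, we may assume that the largest degree of generation $m$ is attained in the first tree. Let $u$ be the first vertex where it is attained. Fix the $k-1$ other trees. Let $M$ be the size of their generation $m+1$, and let $Y$ be the sum of $\min(1,k_v/t_m)$ over their vertices $v$ of generation $m$. As $k_u\ge\max(t_m,k_v)$, we have $M/k_u\le Y$.

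Add $M$ children to $u$. This map on the first tree is injective, since $u$ becomes the only vertex of largest degree in generation $m$ when $M>0$. The image is a tree with $T=m$ and $Z_{m+1}=l$, and its probability is smaller by a factor at most $(1+s)(1+Y)^3$. Therefore:
\[
\P_k(T=m,Z_{m+1}=l)\le k(1+s)\,\E_{k-1}[\re^{3Y};T\ge m]\ \P(T=m,Z_{m+1}=l).
\]
We have $\E[\re^{3\min(1,\xi/t_m)}]\le1+\re^3\mu/t_m$. With $\lambda=2\re^3\mu$ and $A$ large, Lemma \ref{lem:exp} gives:
\[
\E_{k-1}[\re^{3Y};T\ge m]\le\E_{k-1}[\re^{\lambda X_m/2};T\ge m]\le\re^{\lambda k/A}.
\]
Use the Markov property at time $m+1$, sum over $m<n$, and apply \eqref{eq:T}. The upper limit is at most $k(1+s)\re^{\lambda k/A}$. We conclude by letting $A\to\infty$ and $s\to0$.

\medskip\noindent
\emph{Case II: $\alpha\in(1,\infty]$.} We first show that $T$ is tight under the conditioning. The $L\log L$ condition holds, so $c_m$ is of order $\mu^m$. It also gives $\sum_m\E[\xi;\xi>A\rho^m]\to0$ as $A\to\infty$, so that $t_m\ge A\mu^m/2$ for $A$ large. Fix such an $A$. There is $s>0$ such that $p(d)\le C(i/d)^{2+s}p(i)$ for $k_0\le i\le d$. Lemma \ref{lem:low} with $\ep=0$ then gives, for $m$ large and $d>t_m$:
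\[
q_{m+1}(d-k_0)\ge c\mu^{-m}\min_{k_0\le i\le Cd\mu^{-m}}p(i)\ge c\,\mu^{(1+s)m}p(d).
\]
By \eqref{eq:T}, we have $b\,\P(T\ge m,Z_m=b)\le C\mu^mq_m(b)$ for all $b$. We also have $p(k_0)\,p^{*(b-1)}(i)\le p^{*b}(i+k_0)$. Combining these three inequalities, we get for $m$ large:
\begin{align*}
\P(T=m,Z_{m+1}=l)&\le\sum_{b\ge1}b\,\P(T\ge m,Z_m=b)\sum_{d>t_m}p(d)\,p^{*(b-1)}(l-d)\\
&\le C\mu^{-sm}\,q_{m+1}^{*2}(l).
\end{align*}
Hence $\P(T=m\,|\,Z_n=a_n)\le C\mu^{-sm}H_n(0,2)$ for $m<n$, while $\P(T\ge n\,|\,Z_n=a_n)\to0$ by \eqref{eq:T}. From \eqref{eq:ph} and Fatou's lemma, we deduce that for every large $A$:
\begin{equation}\label{eq:tight}
\lim_{m\to\infty}\E[H(m,Z_m);\,T\ge m]=0 .
\end{equation}

Suppose that $\tilde H(0,1)>0$ in \eqref{eq:riesz}. By Theorem \ref{theo:martin}, $\tilde H$ is a mixture of elements of $\cm_0$. By Lemma \ref{lem:class}, there are $L$ and $c>0$ such that $\E[H(m,Z_m);Z_m\le Lc_m]\ge c$ for $m$ large. Then $H(m,k)\ge c$ for some $k\le Lc_m$, and \eqref{eq:mono} gives $H(m,j)\ge c\,c_*$ for all $j\ge Lc_m$. But by \eqref{eq:small}:
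\[
\liminf_{m\to\infty}\P(Z_m\ge Lc_m,\ T\ge m)\ge\P(W>L)-C_1/A,
\]
which is positive for $A$ large. This contradicts \eqref{eq:tight}.

So $\tilde H$ vanishes on $\cs$, and then everywhere by Lemma \ref{lem:limit}. Thus $\sum_m\mu^me_m=1$, and \eqref{eq:geom} gives $\beta_h=\mu^{-\alpha h}$ for $h\ge1$. \qed

\subsection{Proof of Theorem \ref{theo:loc} in the super-critical case}
If $\alpha=1$, the convergence of $\tau_n$ follows from \eqref{eq:ph} and Theorem \ref{theo:srt}. Let $\alpha>1$. We have proved that $H_n(h,k)\to k\beta_h$ for all $h,k\in\N$, with $\beta_0=1$. Moreover $\P(D=m)=\mu^me_m$ and $e_m=\beta_m-\mu\beta_{m+1}$.

Fix $h,K\ge1$. We split the probability space of $\tau^\infty$ into countably many events of two kinds. The first kind is $\{r_h(\tau^\infty)=\bt\}$ with $\bt$ finite. Its probability is $z_h(\bt)\beta_h\P(r_h(\tau)=\bt)$, which is the limit of $\P(r_h(\tau_n)=\bt)$ by \eqref{eq:ph}.

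For the second kind, let $\bt$ be a finite tree of height at most $h$, and let $u\in\bt$ satisfy $|u|=m<h$ and $k_u(\bt)=K$. For $K'\in[K,+\infty]$, let $E(\bt,u,K')$ be the set of trees with $k_u\ge K'$ which become $\bt$ when we cut them at generation $h$ and erase the subtrees of the children of $u$ beyond the first $K$. Let $\pi$ be the product of the $p(k_v(\bt))$ over $v\in\bt\setminus\{u\}$ with $|v|<h$, and let $z=z_h(\bt)$. Then $\P(\tau^\infty\in E(\bt,u,\infty))=\pi e_m$, and for finite $K'$:
\[
\P(\tau_n\in E(\bt,u,K'))=\pi\sum_{d\ge K'-K}p(d+K)\,J_n(m+1,d),
\]
where, for $i\le h$:
\[
J_n(i,d)=\sum_l q_{h-i}^{*d}(l-z)\,H_n(h,l).
\]

We claim that $J_n(i,d)\to z\beta_h+d\beta_i$. This is clear if $i=h$ or $d=0$. Otherwise, with $\sigma=q_{h-i}^{*d}$, we have $J_n(i,d)-H_n(i,d)=\sum_l(\sigma(l-z)-\sigma(l))H_n(h,l)$. By Lemma \ref{lem:two} (iii), the large values of $l$ contribute at most a small multiple of $H_n(i,d)$. So we can pass to the limit term by term, and the sum tends to $z\beta_h$, as claimed.

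Since $\sum_dp(d)J_n(m+1,d)=J_n(m,1)$, we get for every $M$:
\[
\lim_n\sum_{d\ge M}p(d)J_n(m+1,d)=z\beta_h+\beta_m-\sum_{d<M}p(d)(z\beta_h+d\beta_{m+1})\ge e_m .
\]
As $p(d+K)\sim p(d)$, it follows that $\liminf_n\P(\tau_n\in E(\bt,u,K'))\ge\pi e_m$ for every finite $K'$.

Each event of either kind determines the intersection of the tree with $\cu_{h,K}$, and any finite family of distinct such events is disjoint when $K'$ is large. Therefore, for every $\bs$:
\[
\liminf_n\P(\tau_n\cap\cu_{h,K}=\bs)\ge\P(\tau^\infty\cap\cu_{h,K}=\bs).
\]
Both sides concern probability distributions on the same finite set, so $\tau_n$ converges to $\tau^\infty$.

Finally, let $\theta_i\to+\infty$ and fix a metric for the local convergence in distribution. By Section \ref{sec:known}, there is an increasing sequence $(n_i)$ such that $\tau$ conditioned on $\{Z_{n_i}=\lfloor\theta_ic_{n_i}\rfloor\}$ is within distance $1/i$ of $\tau^{\theta_i}$. These conditioned trees converge to $\tau^\infty$, and so does $\tau^{\theta_i}$. \qed

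\section{Convergence of conditioned sub-critical GW trees}\label{sec:sub}

Let $\mu<1$, so that $p(0)>0$. The sub-critical part of Theorem \ref{theo:loc} follows from that of Theorem \ref{theo:srt} by \eqref{eq:ph}. By (M2), an extremal function is either $1$, if $\Q^H$ charges the extinction event, or a limit of $H_n$ with $a_n\ge1$. To prove Theorem \ref{theo:martin}, it is enough to show that $H=\hat H$ in the latter case. Indeed we then have $\cm\subset\{1,\hat H\}$, and equality holds by (M1).

\subsection{The case $({\rm S})$ or $({\rm P}_\alpha)$ with $\alpha>1$}
There is $\gamma<\mu$ such that, for every large $K$ and some $C$ depending on $K$:
\begin{equation}\label{eq:lyap}
\sum_{j>K}p(j)p^{*j}(d)\le\gamma\,p(d)\quad\text{and}\quad\max_{j\le K}p^{*j}(d)\le Cp(d)\qquad\text{for all }d>K .
\end{equation}
Under $({\rm P}_\alpha)$, this follows from Lemma \ref{lem:two} (i) and (ii), as $\mu^\alpha<\mu$. Under (S), we use Kesten's bound, see \cite{afk}: for $\ep>0$, there is $C$ such that $\tilde p^{*j}(d)\le C(1+\ep)^j\tilde p(d)$ for all $j$ and all large $d$. It gives $p^{*j}(d)\le CR^jp(d)$, and we have $\sum_jp(j)R^j<+\infty$.

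The $L\log L$ condition holds. So $\mu^{-n}\P(Z_n>0)$ has a positive limit, and $Z_n$ conditioned to be positive converges in distribution, see \cite[Chapter I]{an72}. Hence there is a non-zero measure $\nu$ on $\N^*$ such that, for $j,k\ge1$:
\begin{equation}\label{eq:yaglom}
\mu^{-n}q_n^{*k}(j)\to k\nu(j).
\end{equation}
Choose $j$ with $\nu(j)>0$. For $n$ large and all $d$, we have:
\begin{equation}\label{eq:sublow}
q_n(d)\ge q_{n-1}(j)\,p(0)^{j-1}p(d)\ge c\mu^np(d).
\end{equation}

Fix $k$, and take $K\ge k$ in \eqref{eq:lyap}. For $d>K$, decompose according to the last visit of $Z$ to $\{1,\dots,K\}$:
\[
q_n^{*k}(d)=\sum_{m=1}^n\sum_{j=1}^Kq_{n-m}^{*k}(j)\,R_m(j,d),
\quad R_m(j,d)=\P_j(Z_1,\dots,Z_{m-1}>K,\ Z_m=d).
\]
By \eqref{eq:lyap} and induction, $R_m(j,d)\le C\gamma^{m-1}p(d)$. As $\gamma<\mu$, dominated convergence and \eqref{eq:yaglom} give, uniformly in $d>K$:
\[
\frac{q_n^{*k}(d)}{\mu^np(d)}\to k\sum_{m\ge1}\sum_{j=1}^K\frac{\nu(j)R_m(j,d)}{\mu^mp(d)}\cdot
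\]
The same holds with $1$ in place of $k$, and the double sum is bounded away from $0$ by \eqref{eq:sublow}. So $q_{n-h}^{*k}(d)/q_n(d)\to k\mu^{-h}$, uniformly in $d>K$.

It remains to consider the finitely many $d\in\{1,\dots,K\}$ such that $q_n(d)>0$ for some $n\ge1$. For such $d$, we have $p^{*j}(d)>0$ for all large $j$, since $p(0)>0$. We also have $\nu(j)>0$ for large $j$, by \eqref{eq:sublow}. Thus $\mu\nu(d)\ge\nu(j)p^{*j}(d)>0$, and \eqref{eq:yaglom} gives the same limit. Hence $H_n\to\hat H$ for every positive sequence $(a_n)$.

\subsection{The case of an infinite moment}
Assume that some moment of $p$ is infinite and that $a_n\ge1$. For $h\ge1$, there are arbitrarily large $j$ with $(h,j)\in\cs$, and $H_n(h,j)\ge p(0)^{j-k}H_n(h,k)$ for $j\ge k$ and $n>h$. So $H_n(h,k)$ is bounded. Decompose according to the set of initial individuals which have descendants at the final time, and use $q_n(0)\to1$. This shows that every subsequential limit has the form:
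\[
H(h,k)=\sum_{i\ge1}\binom ki\Gamma(h,i),\qquad \Gamma(h,i)\ge0,\quad h\ge1 .
\]
By Fatou's lemma, $\E[H(h,Z_h)]\le1$. Counting only the sets of $i$ siblings, we get $\E\binom{Z_h}i\ge\mu^{h-1}\E\binom\xi i$. Therefore $\Gamma(h,i)=0$ if $\E[\xi^i]=+\infty$, and $\sup_h\mu^h\Gamma(h,i)<+\infty$ for every $i$.

Under $({\rm P}_1)$ we have $\E[\xi^2]=+\infty$, so $H(h,k)$ is linear in $k$. Remark \ref{rem:one} gives $H=\hat H$, which completes the proof of Theorem \ref{theo:srt}.

Assume now only that $H\in\cm$. The functions $H(h,\cdot)$, $h\ge1$, are polynomials of bounded degree. Let $s\ge1$ be the largest degree. For $i\le s$, $\E\binom{S_k}i$ is a polynomial in $k$ with leading term $(\mu k)^i/i!$. Since \eqref{eq:harm} holds for infinitely many $k$, we get $\Gamma(h,s)=\mu^s\Gamma(h+1,s)$. So $\Gamma(h,s)=c\mu^{-sh}$ with $c>0$. As $\mu^h\Gamma(h,s)$ is bounded, we have $s=1$ and $H=\hat H$. This completes the proof of Theorem \ref{theo:martin}. \qed

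\section{An irregular offspring distribution}\label{sec:irr}

In this section all the distributions have finite moments, and $W=\lim Z_n/\mu^n$. We add to $p$ a tiny atom at a large integer $N$. A vertex of degree $N$ at the right height shifts $W$ by a large and almost deterministic amount, and leaves the first generations unchanged.

\begin{lem}\label{lem:step}
Let $p$ be super-critical with all moments finite, let $g\ge0$ be continuous on $\R$ with compact support in $(0,+\infty)$, and let $K\ge4$. For $h\in\N$, set:
\[
N=\lfloor\mu^{7h/4}\rfloor,\quad\ep=N^{-K},\quad y=N\mu^{-h-1},\quad
\bar p=(1-\ep)p+\ep\delta_N,\quad\bar g(\theta)=\frac{g(\theta-y)}{\theta-y}\cdot
\]
Bars refer to the GW tree with offspring distribution $\bar p$. For every $m$ and $B\in\cf_m$, as $h\to\infty$:
\[
\bar\E[\bar g(\bar W);B]=\ep\mu^h\bigl(\E[g(W);B]+o(1)\bigr).
\]
\end{lem}

\begin{proof}
Mark each vertex with probability $\ep$. Marked vertices have $N$ children, and the others reproduce according to $p$. Let $J$ be the first generation containing a marked vertex. We have $(\bar\mu/\mu)^i=1+O(hN^{-3})$ for $i\le2h+1$. The variance of $\bar p$ is bounded in $h$, so $\bar W$ has mean $1$ and bounded variance.

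Let $P_i$ be the following distribution. The tree up to generation $i$ is distributed as $r_i(\hat\tau)$, a uniform vertex of generation $i$ has $N$ children, and all the other vertices from generation $i$ on reproduce according to $\bar p$. By the union bound, $\bar\P(\,\cdot\,;J=i)\le\ep\mu^iP_i$. For $i=h$, the difference has total mass $o(\ep\mu^h)$, since:
\[
\bar\P(J=h)\ge\E\bigl[\ep Z_h(1-\ep)^{Z_0+\dots+Z_h}\bigr]\ge\ep\mu^h-C\ep^2\mu^{2h}.
\]
Let $i\le2h$. Under $P_i$, the variable $Z_i/\mu^i$ has a bounded second moment. Given $\cf_i$, $\bar W$ has mean $(Z_i-1)\bar\mu^{-i}+N\bar\mu^{-i-1}$ and variance at most $C(Z_i+N)\mu^{-2i}$.

For $i=h$, we deduce that $\bar W-y-Z_h/\mu^h\to0$ in probability. So the event $\{J=h\}$ contributes $\ep\mu^h(\E[g(Z_h/\mu^h);B]+o(1))$, which is the announced value.

For $i\ne h$, the distance from $N\mu^{-i-1}$ to the support of $\bar g$ is at least $cN\mu^{-\min(i,h)}$. Chebyshev's inequality gives $P_i(\bar g(\bar W)>0)\le C(\mu^{2h}N^{-2}+N^{-1})\le C\mu^{-3h/2}$. So $\{J\le2h,\,J\ne h\}$ contributes $O(\ep\mu^{h/2})$.

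It remains to consider $\{J>2h\}$. Let $r\ge8$ and $\bar W_i=Z_i/\bar\mu^i$. Rosenthal's inequality, see \cite{p}, gives $\|\bar W_{i+1}-\bar W_i\|_r\le C\bar\mu^{-i/2}(\|\bar W_i\|_r^{1/2}+N)$. Summing over $i$, we get $\|\bar W\|_r\le CN$. The same inequality, applied to the subtrees rooted in generation $2h+1$, then gives:
\[
\bar\E[\bar W^r;J>2h]\le C\bigl(1+\mu^{2h}N^r\mu^{-2hr}\bigr)\le C .
\]
Hence $\bar\P(\bar W\ge y,J>2h)\le Cy^{-r}$, which is $o(\ep)$ if $r$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:irr}]
We construct distributions $p_j$, with means $\mu_j$, and functions $g_j$ as in Lemma \ref{lem:step}, supported in $(j+1,+\infty)$. Let $\P^{(j)}$ be the distribution of the GW tree associated with $p_j$, and let $Q_j$ be the probability proportional to $g_j(W)\,\P^{(j)}$. We start from a super-critical $p_0$ satisfying $({\rm P}_\infty)$ and any non-zero $g_0$.

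Given $p_j$ and $g_j$, choose an integer $m_j$, larger than the previous ones, such that $Q_j(Z_{m_j}\ge j\mu_j^{m_j})\ge1-2^{-j}$. Let $(p_{j+1},g_{j+1})$ be the pair $(\bar p,\bar g)$ of Lemma \ref{lem:step} with $K=j+4$. By that lemma and Scheff\'e's lemma, we can take $h$ so large that $Q_{j+1}$ and $Q_j$ are within $2^{-j}$ in total variation on $\cf_{m_j}$, and that:
\[
y\ge1,\qquad\ep N^j\le2^{-j-2},\qquad1\le(\mu_{j+1}/\mu_j)^{m_j}\le1+2^{-j}.
\]

Then $p_j$ converges to a distribution $p\ge p_0/2$ with all moments finite. In particular $p(k)^{1/k}\to1$. Its mean $\mu=\lim\mu_j$ satisfies $\mu>1$ and $\mu^{m_j}\le\re^2\mu_j^{m_j}$. On each $\cf_m$, $Q_j$ converges in total variation, and the limits define a probability $Q$ on locally finite trees. The support of $p$ contains that of each $p_j$, so $Q$ is absolutely continuous with respect to $\P$ on $\cf_m$. For $k=z_m(\bt)$, the identity
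\[
Q_j(r_m(\tau)=\bt)\,\P^{(j)}(Z_m=k)=\P^{(j)}(r_m(\tau)=\bt)\,Q_j(Z_m=k)
\]
passes to the limit. So the density of $Q$ on $\cf_m$ is a function of $Z_m$, and $Q=\Q^H$ for a harmonic function $H$.

By construction, $Q(Z_{m_j}\ge\re^{-2}j\mu^{m_j})\ge1-3\cdot2^{-j}$, so $Z_{m_j}/c_{m_j}\to+\infty$, $Q$-a.s. By (M1), some element of $\cm$ has the same property. It is not in $\cm_0$ by Lemma \ref{lem:class}, and it is not $\hat H$ since the $L\log L$ condition holds.
\end{proof}

\section{Ancillary results}\label{sec:anc}

\subsection{Proof of Lemma \ref{lem:low}}
The case $n=1$ is clear if $C_0\ge c_1$. For $n\ge2$, let $(V_i)$ be a random walk started from $0$ with steps distributed as $Z_{n-1}$, so that $q_n(a)=\sum_ip(i)\P(V_i=a)$. There is $s>0$ such that $\P(Z_{n-1}\ge sc_n)\ge2s$ for all $n$. We set $C_0=\max(c_1,2/s^2)$. If $L$ is large, then by \eqref{eq:supp} and \eqref{eq:llt}:
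\[
\inf\{c_nq_{n-1}(r);\ n\ge2,\ Lc_n\le r\le2Lc_n\}>0 .
\]
Let $\sigma$ be the first time at which $V\ge a-2Lc_n$, and let
\[
B=\{k_0\le\sigma\le C_0x-1,\ V_\sigma\le a-Lc_n\}.
\]
Asking the next step to hit $a$, we get $c_nq_n(a)\ge c\,\P(B)\min_{k_0\le i\le C_0x}p(i)$, where $c$ depends on $L$.

Choose $L$ so large that $\P(Z_{n-1}\le Lc_n)\ge\max(1-s,\re^{-\ep/C_0})$ for all $n$. With probability at least $\re^{-\ep x}$, the first $\lfloor C_0x\rfloor$ steps are at most $Lc_n$. Given this event, they are independent and each is at least $sc_n$ with probability at least $s$. For $x$ large, we then have $\sigma\le C_0x-1$ with probability at least $1/2$, and the other constraints in $B$ are automatic. Thus $\P(B)\ge\re^{-\ep x}/2$.

Under the $L\log L$ condition, we bound the overshoot instead. The mean number of visits of $V$ to any interval of length $c_n$ is bounded by a constant depending only on $s$. Hence:
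\[
\P(V_\sigma>a-Lc_n)\le C\sum_{l\ge0}\P\bigl(Z_{n-1}>(L+l)c_n\bigr).
\]
By uniform integrability, this is at most $1/4$ for all $n$ if $L$ is large. For $x$ large, we have $\P(k_0\le\sigma\le C_0x-1)\ge3/4$, and so $\P(B)\ge1/2$. \qed

\subsection{Proof of Lemma \ref{lem:local}}
As $f'(\fc)<1$, we can choose $\eta>0$ with $\fc+2\eta<1$ and $\gamma=f'(\fc+2\eta)<1$, and then $\kappa\in(0,1)$ with $\mu^\kappa\gamma^{1-\kappa}<1$. Choose $L\ge1$ such that $\P(1/L\le Z_l/c_l\le L)\ge1-\fc-\eta$ for all $l\in\N$.

Let $Z_n^v$ be the number of descendants of $v$ in generation $n$. A vertex $v$ of generation $m\in\{1,\dots,n\}$ is \emph{good} if $|F^v|\le1$ and $Z_n^v/c_{n-m}\in[1/L,L]$. This depends only on the subtree of $v$, and has probability at least $1-\fc-2\eta$. By \eqref{eq:llt}:
\begin{equation}\label{eq:good}
\sup_r\P(Z_n^v=r\,|\,v\text{ good})\le C/c_{n-m}\le C\mu^m/c_n .
\end{equation}

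The siblings of a vertex are the other children of its parent, and roots have none. A vertex is \emph{bare} if neither it nor any of its ancestors has a good sibling. Let $U_m$ be the set of vertices of generation $m$ which have a bare parent and a good sibling, and let $U'$ be the set of bare vertices of generation $n$. Each vertex of generation $n$ either is in $U'$ or descends from, or equals, a vertex of some $U_m$. Set $\omega_u=1-\exp(-Z_n^u/c_n)$. By sub-additivity, we have on $\{Z_n=a\}$:
\begin{equation}\label{eq:cover}
1-\re^{-x_0}\le\sum_{u\in U'}\omega_u+\sum_{m=1}^n\sum_{u\in U_m}\omega_u .
\end{equation}

Let $Y_m$ be the sum of the $\omega_u$ over the vertices of generation $m$ with a bare parent. We have $Y_m\le Z_n/c_n$. The mean number of bare vertices in generation $m-1$ is at most $k\gamma^{m-1}$, and being bare is independent of one's own subtree. By the martingale property of $\re^{-Z_n/c_n}$, the mean of $\omega_u$ for $|u|=m$ is $1-\re^{-1/c_m}$. Therefore $\E_k[Y_m]\le C\gamma^m/c_m$.

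Set $E=\{F>y+2,\,Z_n=a\}$ and $E'=\{F>y,\,Z_n\le a+Lc_n\}$. Fix two sibling labels $u$ and $v$ of generation $m$. The event that $u\in U_m$ and $v$ is its first good sibling is the intersection of $\{v\text{ good}\}$ with an event which does not depend on the subtree of $v$. Condition on it and on the forest outside this subtree, which determines $\omega_u$. By \eqref{eq:good}, $E$ has conditional probability at most $C\mu^m/c_n$. This probability is zero unless $F-F^v>y+1$ and $Z_n-Z_n^v\le a$, in which case $E'$ holds. Summing over $u$ and $v$, we get:
\[
\E_k\Bigl[\ind_E\sum_{u\in U_m}\omega_u\Bigr]\le C\,\frac{\mu^m}{c_n}\,\E_k[Y_m\ind_{E'}].
\]
The same bound with $m=n$ holds for the sum over $U'$, because $c_n\le c_0\mu^n$. From \eqref{eq:cover}, we obtain:
\[
c_n\P_k(E)\le C\sum_{m\ge1}\mu^m\min\Bigl(\frac{\gamma^m}{c_m},\,(x+L)\P_k(F>y)\Bigr)
\le Cx\,\P_k(F>y)^\kappa\sum_{m\ge1}\mu^m\Bigl(\frac{\gamma^m}{c_m}\Bigr)^{1-\kappa}.
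\]
The series converges, since $c_m^{1/m}\to\mu$ and $\mu^\kappa\gamma^{1-\kappa}<1$. \qed

\subsection{Proof of Lemma \ref{lem:exp}}
Set $v_m=(2+9\lambda\re^{3\lambda})\,\E[\xi^2;\xi\le t_m]/t_m$. As $t_{m+1}\ge\rho t_m$, we have $\sum_mv_m\le C\,\E[\xi\min(1,\xi/A)]$ with $C$ independent of $A$. So $\sum_mv_m\le\ep$ for $A$ large. Fix $n$ and a sign $s\in\{-1,1\}$, and set $b_m=s-\ep+\sum_{i=m}^{n-1}v_i\in[s-\ep,s]$. We check that
\[
\exp\bigl(\lambda(b_mX_m-sG_m+G'_m)\bigr),\qquad 0\le m\le n,
\]
is a super-martingale. From time $m$ to time $m+1$, the contribution $\lambda b_m/t_m$ of a vertex of generation $m$ to the exponent is replaced by:
\[
\zeta=\lambda\bigl(b_{m+1}-s\ind_{\{\xi>t_m\}}+\ind_{\{t_m/2<\xi\le t_m\}}\bigr)\,\xi/t_{m+1},
\]
where $\xi$ is its degree. If $\xi>t_m$, then $\zeta\le0$. Otherwise $|\zeta|\le3\lambda\xi/t_m\le3\lambda$ and $\re^\zeta\le1+\zeta+\re^{3\lambda}\zeta^2$. We have $\E[\xi;\xi\le t_m]/t_{m+1}=1/t_m$ and $\xi\ind_{\{\xi>t_m/2\}}\le2\xi^2/t_m$. Hence:
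\[
\E[\re^\zeta]\le1+\lambda(b_{m+1}+v_m)/t_m\le\re^{\lambda b_m/t_m}.
\]
This is the super-martingale property. The final value is $\re^{\lambda F_n^\pm}$, and the initial value is at most $\re^{s\lambda k/A}$. \qed

\subsection{Proof of Lemma \ref{lem:two}}
The methods of this subsection are classical. For power laws, (ii) is close to the results of Bloznelis \cite{b}.

Under $({\rm P}_\infty)$, we modify $\phi'$ on a bounded interval and add a constant to $\phi$, so that $\phi(0)=0$ and $t^\delta\phi'(t)$ is positive and non-increasing on $(0,+\infty)$. Then $p(k)\sim C\re^{-\phi(k)}$, the function $\phi$ is concave and increasing, $\phi'(t)\to0$, $\phi(t)/\log t\to+\infty$, and $t\phi'(t)\le(1-\delta)\phi(t)$ for all $t>0$. In particular:
\begin{equation}\label{eq:conc}
\phi(s+t)\le\phi(t)+(1-\delta)\phi(s)\quad\text{for }0\le s\le t .
\end{equation}

\subsubsection*{Proof of (i)}
The first equivalence is clear. For $i\le d/2$ and $d$ large, the ratio $p(d-i)/p(d)$ is at most $C$ if $\alpha<\infty$, and at most $C\re^{(1-\delta)\phi(i)}$ if $\alpha=\infty$. The second equivalence follows by induction and dominated convergence in:
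\[
p^{*(j+1)}(d)=\sum_{i\le d/2}p(i)p^{*j}(d-i)+\sum_{i<d/2}p^{*j}(i)p(d-i).
\]

\subsubsection*{Proof of (ii)}
We have $q_2(d)=\sum_kp(k)p^{*k}(d)$. By the renewal theorem, $\sum_kp^{*k}(d)\to1/\mu$. The mean time spent at $d$ by the walk $(S_k)$, once it is there, is $1/(1-p(0))$. So, by the law of large numbers, the terms with $|k\mu/d-1|>\ep$ contribute $o(1)$ to the last sum, for every $\ep>0$. This proves (ii) if $\alpha=\infty$ and $\mu>1$. In the other cases, by (i), it is enough to show that:
\begin{equation}\label{eq:goal}
\lim_{K\to\infty}\limsup_{d\to\infty}\Bigl|\sum_{k>K}\frac{p(k)p^{*k}(d)}{p(d)}-\mu^\alpha\Bigr|=0 .
\end{equation}

Assume $\alpha<\infty$, and let $0<\ep<\min(1,1/\mu)$. As $p(k)/p(d)$ is bounded for $k>\ep d$, these terms have a sum which tends to $\mu^{1+\alpha}/\mu=\mu^\alpha$. For $K<k\le\ep d$, set $b=\alpha+3$. The probability that $S_k=d$ with some summand larger than $d/b$ is at most $Ckp(d)$, and these events contribute at most $C\sum_{k>K}kp(k)$. For the other events, Chernoff's bound gives:
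\[
\sum_{k\le m}\P(S_k=d,\text{ all summands}\le d/b)\le C\,\P\Bigl(\sum_{i\le m}\xi_i\ind_{\{\xi_i\le d/b\}}\ge d\Bigr)\le C\Bigl(\frac{\re\mu m}d\Bigr)^b,
\]
where the $\xi_i$ are the summands. We have $p(k)\le Cp(d)(d/k)^{b-1}$ for $1\le k\le d$. Summing over the blocks $m/2<k\le m$, with $m=2^{-i}\ep d$ and $i\in\N$, we find a contribution at most $C\ep$. This gives \eqref{eq:goal}.

Assume $\alpha=\infty$ and $\mu<1$, and fix $\mu<s_1<s_2<1$. The terms $p(k)p^{*k}(d)$ with $k\ge d/s_2$ have a sum at most $C\re^{-\phi(d/s_2)}=o(p(d))$. For $k<d/s_2$, set $b=d-s_1k$, so that $b\ge(s_2-s_1)k$ and $b\ge(1-s_1/s_2)d$. We claim that for $d$ large:
\begin{equation}\label{eq:big}
p^{*k}(d)\le Ck\,\re^{-\phi(b)}.
\end{equation}
As $k+b\ge d$, \eqref{eq:conc} then gives $p(k)p^{*k}(d)\le Ck\,\re^{-\delta\phi((s_2-s_1)k)}p(d)$. This is summable in $k$, and \eqref{eq:goal} follows.

To prove \eqref{eq:big}, set $r=1-\delta/2$ and $\lambda_y=r\phi(y)/y$. We have $\lambda_y\to0$, and $\lambda_y\xi\le r\phi(\xi)$ on $\{\xi\le y\}$. By dominated convergence, there is $y_0$ such that for $y\ge y_0$:
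\begin{equation}\label{eq:tilt}
\E[\re^{\lambda_y\xi};\xi\le y]\le1+\lambda_y\E[\xi\re^{\lambda_y\xi};\xi\le y]\le\re^{s_1\lambda_y}.
\end{equation}
We split $\{S_k=d\}$ according to the value $y$ of the largest summand. The other summands add up to $s_1k+(b-y)$.
\begin{itemize}
\item The values $y>b$ contribute at most $k\sup_{y>b}p(y)\le Ck\re^{-\phi(b)}$.
\item For $rb\le y\le b$, we have $\phi'(y)\le(1-\delta)\phi(b)/(rb)\le\lambda_b$, and so $p(y)\le C\re^{-\phi(b)+\lambda_b(b-y)}$. By \eqref{eq:tilt}, these values contribute at most
\[
Ck\,\re^{-\phi(b)}\,\E\bigl[\re^{\lambda_b(S_{k-1}-s_1k)};\text{ all summands}\le b\bigr]\le Ck\,\re^{-\phi(b)}.
\]
\item By \eqref{eq:tilt}, each $y\in(y_0,rb)$ contributes at most $Ck\re^{-\phi(y)-\lambda_y(b-y)}$. We have $\lambda_y\ge\phi'(y)+\delta\phi(b)/(2b)$ and $b-y\ge\delta b/2$, so this is at most $Ck\re^{-(1+\delta^2/4)\phi(b)}$. There are at most $b$ such values.
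\item The values $y\le y_0$ contribute at most $\re^{-\lambda_{y_0}b}\le C\re^{-\phi(b)}$.
\end{itemize}
This proves \eqref{eq:big}.

\subsubsection*{Proof of (iii)}
The distribution $q_r^{*j}$ is a mixture of the $p^{*k}$, and $q_r^{*j}(d)\ge cp(d)=\re^{-o(d)}$ for large $d$ by (i). It is thus enough to show that, for every $\ep\in(0,1/2)$, there are $c$ and $C$ such that for $d$ large, $|d'-d|=1$ and all $k\ge1$:
\[
(1-\ep)\,p^{*k}(d')\le(1+\ep)\,p^{*k}(d)+C\re^{-cd}.
\]
Choose $M$ such that $i'p(i')\le(1+\ep)\,ip(i)$ whenever $i'>M$ and $|i-i'|=1$. By symmetry of the summands:
\[
(d'-Mk)\,p^{*k}(d')\le k\sum_{i'>M}i'p(i')\,p^{*(k-1)}(d'-i')\le(1+\ep)\,d\,p^{*k}(d).
\]
This settles the case $k\le\ep d/(2M)$. For larger $k$, we use the counting argument of Chung and Erd\H{o}s \cite{ce}. Let $N_i$ be the number of summands equal to $i$, and take $i'=k_0+1$ and $i=i'+d-d'$, where $p>0$ on $[k_0,+\infty)$. Then:
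\[
\E\Bigl[\frac{N_{i'}}{kp(i')};\,S_k=d'\Bigr]=p^{*(k-1)}(d-i)=\E\Bigl[\frac{N_i}{kp(i)};\,S_k=d\Bigr].
\]
The two ratios are bounded. By Hoeffding's inequality, they lie in $[1-\ep,1+\ep]$ outside an event of probability at most $4\re^{-ck}$. This gives the result. \qed

\begin{thebibliography}{99}

\bibitem{abd} R.~Abraham, A.~Bouaziz and J.-F. Delmas. Very fat geometric Galton-Watson trees. \emph{ESAIM Probab. Stat.}, 24:294--314, 2020.

\bibitem{ad} R.~Abraham and J.-F. Delmas. Asymptotic properties of expansive Galton-Watson trees. \emph{Electron. J. Probab.}, 24(15):1--51, 2019. Section numbers refer to arXiv:1712.04650.

\bibitem{afk} S.~Asmussen, S.~Foss and D.~Korshunov. Asymptotics for sums of random variables with local subexponential behaviour. \emph{J. Theoret. Probab.}, 16:489--518, 2003.

\bibitem{ah} S.~Asmussen and H.~Hering. \emph{Branching processes}. Birkh\"auser, 1983.

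\bibitem{an70} K.~B. Athreya and P.~E. Ney. The local limit theorem and some related aspects of super-critical branching processes. \emph{Trans. Amer. Math. Soc.}, 152:233--251, 1970.

\bibitem{an72} K.~B. Athreya and P.~E. Ney. \emph{Branching processes}. Springer, 1972.

\bibitem{bd} N.~H. Bingham and R.~A. Doney. Asymptotic properties of supercritical branching processes I: The Galton-Watson process. \emph{Adv. Appl. Probab.}, 6:711--731, 1974.

\bibitem{bgt} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular variation}. Cambridge University Press, 1987.

\bibitem{b} M.~Bloznelis. Local probabilities of randomly stopped sums of power law lattice random variables. arXiv:1801.01035.

\bibitem{ce} K.~L. Chung and P.~Erd\H{o}s. Probability limit theorems assuming only the first moment I. \emph{Mem. Amer. Math. Soc.}, 6, 1951.

\bibitem{dsw} J.~L. Doob, J.~L. Snell and R.~E. Williamson. Application of boundary theory to sums of independent random variables. In \emph{Contributions to probability and statistics}, pages 182--197. Stanford University Press, 1960.

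\bibitem{ds} S.~Dubuc and E.~Seneta. The local limit theorem for the Galton-Watson process. \emph{Ann. Probab.}, 4:490--496, 1976.

\bibitem{js} T.~Jonsson and S.~\"O. Stef\'ansson. Condensation in nongeneric trees. \emph{J. Stat. Phys.}, 142:277--313, 2011.

\bibitem{ksk} J.~G. Kemeny, J.~L. Snell and A.~W. Knapp. \emph{Denumerable Markov chains}. Springer, second edition, 1976.

\bibitem{k} H.~Kesten. Subdiffusive behavior of random walk on a random cluster. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 22:425--487, 1986.

\bibitem{l} J.-C. Lootgieter. La $\sigma$-alg\`ebre asymptotique d'une cha\^ine de Galton-Watson. \emph{Ann. Inst. H. Poincar\'e Sect. B}, 13:193--230, 1977.

\bibitem{lpp} R.~Lyons, R.~Pemantle and Y.~Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.}, 23:1125--1138, 1995.

\bibitem{o} L.~Overbeck. Martin boundaries of some branching processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 30:181--195, 1994.

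\bibitem{p} V.~V. Petrov. \emph{Limit theorems of probability theory}. Oxford University Press, 1995.

\bibitem{wdk} V.~Wachtel, D.~Denisov and D.~Korshunov. Tail asymptotics for the supercritical Galton-Watson process in the heavy-tailed case. \emph{Proc. Steklov Inst. Math.}, 282:273--297, 2013.

\end{thebibliography}

\end{document}
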